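\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks,breaklinks,allcolors=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\kmG}{\mathcal G}
\newcommand{\kmP}{\mathcal P}
\newcommand{\kmH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
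\newcommand{\sS}{\mathscr S}
\newcommand{\A}{\mathbf A}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Classification of spherical subgroups of finite type of Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pezzini attached a homogeneous spherical datum to every spherical subgroup of finite type of a Kac-Moody group, and conjectured that these data classify such subgroups. We prove that every datum of finite type comes from a subgroup, and that the conjugacy classes with a given datum are parametrized by a torus, whose dimension is the number of independent linear relations among the spherical roots. This dimension can be positive, so the conjecture is false in general. It is true for all symmetric Cartan matrices, and among affine types it fails exactly for $\mathsf A^{(2)}_{2n-1}$ and $\mathsf D^{(2)}_{2n+1}$.
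\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\CC$. The subgroups $H$ such that $G/H$ contains an open orbit of a Borel subgroup are called \emph{spherical}. Up to conjugation they are classified by a combinatorial invariant, the \emph{homogeneous spherical datum}. Luna proposed this classification in \cite{Lu01}, Losev proved uniqueness in \cite{Lo09}, and Bravi and Pezzini completed the proof of existence in \cite{BP14,BP16}. Another approach is due to Cupit-Foutou \cite{Cu09}.

In \cite{Pe17} Pezzini introduced the \emph{spherical subgroups of finite type} of a Kac-Moody group $\kmG$ and defined their homogeneous spherical data. His main theorem \cite[Theorem~17.5]{Pe17} says that these data satisfy Luna's axioms and an additional condition, called \emph{finite type}. He conjectured that one obtains in this way a bijection between conjugacy classes of subgroups and abstract data of finite type \cite[Conjecture~19.1]{Pe17}. He also raised the problem of listing the possible spherical roots, without which one of the axioms is not combinatorial.

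We settle the conjecture and classify the subgroups, for an arbitrary generalized Cartan matrix. Our main result, Theorem~\ref{thm:main}, states that \emph{every datum of finite type is the datum of a spherical subgroup of finite type, and the conjugacy classes of such subgroups are parametrized by a torus of dimension}
\[
|\Sigma|-\dim\QQ\Sigma,
\]
where $\Sigma$ is the set of spherical roots of the datum. Here the axioms include an obviously necessary condition of Luna's that is not printed in \cite{Pe17}, see Remark~\ref{rem:axiom}. So the existence half of the conjecture is true, and the uniqueness half holds for a datum if and only if its spherical roots are linearly independent. The list of all possible spherical roots is given in Theorem~\ref{thm:roots}.

Linear independence is automatic if the Cartan matrix is symmetric (Proposition~\ref{prop:symmetric}), so the conjecture holds in this case. It also holds in all affine types except $\mathsf A^{(2)}_{2n-1}$ and $\mathsf D^{(2)}_{2n+1}$, where there are one-parameter families of pairwise non-conjugate subgroups with the same datum (Theorem~\ref{thm:affine}). In indefinite type the families can have any dimension.

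We use the classification for reductive groups and the foundations laid in \cite{Pe17}. The closest later work is Pezzini's embedding theory for non-reductive groups \cite{Pe26}. He relates there the valuation cone to the action on the coordinate ring, and shows that for a non-reductive group this cone need not be cosimplicial. Our Lemma~\ref{lemma:cone} is an infinitesimal counterpart of the first of these results.

Our method is to construct the action of a parabolic subgroup of $\kmG$ on an affine spherical variety of its Levi subgroup, one Chevalley generator at a time. The generators act as Borel-semiinvariant vector fields. Such fields have been studied by Arzhantsev, Avdeev and Zhgoon \cite{AA22,AZ23}. In particular, the use of the local structure theorem to describe them and the derivations $t^{-\nu}\partial_D$ of Section~\ref{s:fields} come from their work. We obtain the fields by deformation from the horospherical contraction \cite{Po86}, an idea familiar from the moduli theory of \cite{AB05,Cu09,ACF18}.

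In Section~\ref{s:parabolic} we show that all subgroups with a given datum can be placed in the same parabolic subgroup. Sections~\ref{s:fields} and~\ref{s:roots} describe the leading terms of semiinvariant vector fields and deduce the list of spherical roots. Existence is proved in Sections~\ref{s:lifting} and~\ref{s:serre}, and the classification in Section~\ref{s:main}. Section~\ref{s:indep} discusses linear independence, and Section~\ref{s:examples} contains the counterexamples.

\section{Notation and basic assumptions}\label{s:notation}

As in \cite{Pe17}, the ground field is $\CC$ and $\kmG$ is a minimal Kac-Moody group in the sense of \cite[Section~7.4]{Ku02}, so its Lie algebra is defined by the Serre presentation. We write $T$ for the maximal torus, $S$ for the set of simple roots, $e_x,f_x$ ($x\in S$) for the Chevalley generators, and $e_\gamma$ for a root vector of a real root $\gamma$. The support of $\sigma\in\QQ S$ is denoted $\supp\sigma$. A weight $\lambda$ is \emph{orthogonal} to $x\in S$ if $\pair{x^\vee}{\lambda}=0$.

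For $I\subseteq S$ of finite type, let $\kmP=\kmP_I$ be the negative standard parabolic subgroup, $L$ its Levi subgroup, and $B$ the positive Borel subgroup of $L$. The Lie algebra $\fp$ of $\kmP$ is generated by $\fl$ and the $f_\alpha$ with $\alpha\notin I$. The defining relations say that $f_\alpha$ is a highest weight vector of weight $-\alpha$ in a finite-dimensional $\fl$-module, and that
\begin{equation}\label{eq:serre}
(\ad f_\alpha)^{1-\pair{\alpha^\vee}{\alpha'}}f_{\alpha'}=0\qquad(\alpha\in S\smallsetminus I,\ \alpha'\in S\smallsetminus\{\alpha\}).
\end{equation}

Let $P$ be a finite-dimensional algebraic quotient of $\kmP$ as in \cite[Section~10]{Pe17}, and $H\subseteq P$ a closed subgroup such that $B$ has an open orbit on $P/H$. The inverse image $\kmH\subseteq\kmP$ of $H$ is a \emph{standard} spherical subgroup of finite type. The \emph{spherical subgroups of finite type} are the conjugates in $\kmG$ of the standard ones.

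We recall the invariants of \cite[Definition~11.2]{Pe17}. The lattice $\Xi$ consists of the weights of the $B$-semiinvariant rational functions on $P/H$. The colors are the elements of the set $\cD(P/H)^B$ of $B$-stable prime divisors, together with one formal color for each $\alpha\in S\smallsetminus I$. The cone $V(P/H)\subseteq\Hom(\Xi,\QQ)$ is the union of the cones of the $L$-orbits with $P$-stable closure in a complete $P$-toroidal embedding of $P/H$. It is generated by the valuations of the $P$-stable prime divisors of this embedding \cite[Theorem~6.10]{Pe17}. The set $\Sigma$ of spherical roots consists of the primitive generators of the extremal rays of the cone dual to $-V(P/H)$, and lies in $\QQ_{\geq0}S$. Finally $S^p$ is the set of simple roots that move no color, and $\A$ is the set of colors moved by an element of $\Sigma\cap S$.

\begin{definition}\label{def:datum}
A \emph{(homogeneous spherical) datum} is a quintuple $\sS=(S^p,\Sigma,\A,\Xi,\rho)$, where $S^p\subseteq S$, $\Xi$ is a group of characters of $T$, $\Sigma$ is a finite set of primitive elements of $\Xi$, and $\A$ is a finite set with a map $\rho\colon\A\to\Hom(\Xi,\ZZ)$. Writing $\pair D\lambda$ for $\rho(D)(\lambda)$, we require the following.
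\begin{itemize}
\item[(A1)] $\pair D\sigma\leq1$ for $D\in\A$ and $\sigma\in\Sigma$, with equality only if $\sigma\in S$.
\item[(A2)] For $\alpha\in\Sigma\cap S$ the set $\A(\alpha)=\{D\in\A\mid\pair D\alpha=1\}$ has two elements $D_\alpha^\pm$, and $\rho(D_\alpha^+)+\rho(D_\alpha^-)=\alpha^\vee|_\Xi$.
\item[(A3)] The sets $\A(\alpha)$ cover $\A$.
\item[($\Sigma$1)] If $x\in S$ and $2x\in\Sigma$, then $\pair{x^\vee}{\Xi}\subseteq2\ZZ$.
\item[($\Sigma$2)] If $x,y\in S$ are orthogonal and $x+y\in\Sigma\cup2\Sigma$, then $x^\vee|_\Xi=y^\vee|_\Xi$.
\item[(S)] $\Xi$ is orthogonal to $S^p$, and each $\sigma\in\Sigma$ is \emph{compatible} with $S^p$, i.e.\ it is a spherical root of some spherical subgroup of finite type having this set $S^p$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:axiom}
This is \cite[Definition~17.3]{Pe17} together with the orthogonality of $\Xi$ and $S^p$. That condition is one of Luna's axioms, and it holds for every $P/H$ because it holds for spherical $L$-varieties. Without it existence would fail trivially, already for $\mathrm{SL}(2)$.
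\end{remark}

The set $\Delta$ of \emph{colors} of a datum consists of $\A$ and of an element $D_x$ for each $x\in S\smallsetminus(S^p\cup\Sigma)$, with $D_x=D_y$ in the situation of ($\Sigma$2). If $2x\in\Sigma$ we set $\rho(D_x)=\frac12x^\vee|_\Xi$. Otherwise $x$ is \emph{of type} $(b)$ and $\rho(D_x)=x^\vee|_\Xi$. The root $x$ \emph{moves} $D_x$, and $\alpha\in\Sigma\cap S$ moves $D_\alpha^\pm$. For the datum of a subgroup this recovers its colors \cite[Propositions~12.1, 12.4 and~16.1]{Pe17}. We denote by $\Aut(\sS)$ the group of permutations of $\A$ preserving $\rho$. It is generated by the transpositions of those pairs $D_\alpha^\pm$ with $\rho(D_\alpha^+)=\rho(D_\alpha^-)$.

We call a pair $(\sigma,S^p)$ \emph{classical} if $\sigma$ is a character of $T$ orthogonal to $S^p$, the set $S^p\cup\supp\sigma$ is of finite type, and the pair occurs in the following table. The numbering is Bourbaki's, and factors in brackets are optional.
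\[
\begin{array}{l|l|l}
\supp\sigma&\sigma&\supp\sigma\smallsetminus S^p\\ \hline
\mathsf A_1&[2]\alpha_1&\{\alpha_1\}\\
\mathsf A_1\times\mathsf A_1&[\frac12](\alpha_1+\alpha_1')&\{\alpha_1,\alpha_1'\}\\
\mathsf A_n,\mathsf B_n\ (n\geq2),\ \mathsf G_2&\alpha_1+\dots+\alpha_n&\{\alpha_1,\alpha_n\}\\
\mathsf B_n\ (n\geq2)&[2](\alpha_1+\dots+\alpha_n)&\{\alpha_1\}\\
\mathsf B_3&[\frac12](\alpha_1+2\alpha_2+3\alpha_3)&\{\alpha_3\}\\
\mathsf C_n\ (n\geq3)&\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n&\{\alpha_2\}\text{ or }\{\alpha_1,\alpha_2\}\\
\mathsf D_n\ (n\geq3)&[\frac12](2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n)&\{\alpha_1\}\\
\mathsf F_4&\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4&\{\alpha_4\}\\
\mathsf G_2&[2](2\alpha_1+\alpha_2)&\{\alpha_1\}
\end{array}
\]
We use the classification for a connected reductive group in the form given in \cite[Section~30.11]{Ti11}. The compatible pairs are the classical ones. Spherical homogeneous spaces correspond bijectively to the data in which $\Sigma$ is linearly independent, and $\pair{x^\vee}{\sigma}\leq0$ whenever $2x$ and $\sigma$ are distinct elements of $\Sigma$. We will see that these two conditions follow from the others.

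\begin{definition}\label{def:translation}
Let $S^p\subseteq S$ and $x\in S\smallsetminus S^p$, and let $J_x$ be the connected component of $x$ in $S^p\cup\{x\}$. We say that $x$ is \emph{projective} if $J_x$ has type $\mathsf A_n$ or $\mathsf C_n$ with $x$ as its first root. In this case $\beta_x$ denotes the highest root of $J_x$. A \emph{translation root} is a weight $\sigma=\alpha+\beta_x$ orthogonal to $S^p$, where $x$ is projective, $\alpha\in S\smallsetminus(S^p\cup\{x\})$ and $\pair{x^\vee}{\sigma}=1$.
\end{definition}

Let $x^*$ be the last root of $J_x$ in type $\mathsf A_n$, and $x^*=x$ in type $\mathsf C_n$. On the coroots of $J_x$ we have $\beta_x=\omega_x+\omega_{x^*}$, a sum of fundamental weights. So the conditions on $\sigma$ mean that $\pair{(x^*)^\vee}{\alpha}=-1$ and that $\alpha$ is orthogonal to the rest of $S^p\cup\{x\}$. The negative integer $\pair{\alpha^\vee}{x^*}$ is arbitrary.

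\section{Parabolic sets of colors}\label{s:parabolic}

Fix a datum $\sS$. For $\cD\subseteq\Delta$, let $I(\cD)$ be the set of simple roots that move no color outside $\cD$. As in Luna's theory, $\cD$ is called \emph{parabolic} if some element of $\QQ_{\geq0}\rho(\cD)$ is positive on all of $\Sigma$. In this case, for every non-zero $\nu\in\QQ_{\geq0}\Sigma$ some color in $\cD$ is positive on $\nu$. We call $\cD$ \emph{admissible} if it is parabolic and $I(\cD)$ is of finite type. For example, if $\kmH\subseteq\kmP_I$ has datum $\sS$, then $\cD=\cD(P/H)^B$ is admissible and $I(\cD)=I$, see the proof of \cite[Theorem~17.5]{Pe17}.

\begin{lemma}\label{lemma:complement}
Let $\cD$ be parabolic. Each root in $S\smallsetminus I(\cD)$ moves exactly one color outside $\cD$, and each such color is moved by exactly one simple root.
\end{lemma}
\begin{proof}
The only colors positive on $\alpha\in\Sigma\cap S$ are $D_\alpha^\pm$, so one of them is in $\cD$. Suppose that $D$ is moved by $x\neq y$. Then $x+y\in\QQ_{\geq0}\Sigma$, and it is enough to see that $D$ is the only color positive on $x+y$. This is clear if $D\notin\A$. If $D\in\A$, the other color moved by $x$ has value $\pair{x^\vee}{y}\leq0$ on $x+y$, and similarly for $y$.
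\end{proof}

For $\alpha\in(\Sigma\cap S)\smallsetminus I(\cD)$ we always choose the notation so that $D_\alpha^+\in\cD$. By the lemma and (A1),
\begin{equation}\label{eq:minus}
\pair{D_\alpha^-}{\sigma}\leq0\quad\text{for all }\sigma\in\Sigma\smallsetminus\{\alpha\}.
\end{equation}

We say that $\sS$ is \emph{of finite type} if $S^p$ is of finite type and $\Delta$ is parabolic, and we assume this from now on. Then the polyhedron
\[
\Pi=\Big\{c\in\RR_{\geq0}^\Delta\;\Big|\;\sum_Dc_D\pair D\sigma\geq1\text{ for all }\sigma\in\Sigma\Big\}
\]
is not empty. For $w\in\RR_{>0}^\Delta$, let $\cD(w)$ be the union of the supports of the points of $\Pi$ that minimize $\sum w_Dc_D$.

\begin{lemma}\label{lemma:LP}
\begin{enumerate}
\item $\cD(w)$ is admissible, and $\cD(w')\subseteq\cD(w)$ for $w'$ near $w$.
\item If $\cD$ is parabolic, the open set $W_\cD=\{w\mid\cD(w)\subseteq\cD\}$ is non-empty and connected.
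\item A minimal parabolic set $\cD$ is admissible, and the $\rho(D)$ with $D\in\cD$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $\cD(w)$ is parabolic. By linear programming duality there is $\lambda\in\RR_{\geq0}\Sigma$ with $\pair D\lambda=w_D>0$ for all $D\in\cD(w)$. Let $J$ be a component of $I(\cD(w))$ not contained in $S^p$, and let $\lambda_J\in\RR_{\geq0}J$ be the part of $\lambda$ supported on $J$. Then $\pair{x^\vee}{\lambda_J}\geq\pair{x^\vee}{\lambda}\geq0$ for $x\in J$, and the last inequality is strict if $x\notin S^p$. By \cite[Theorem~4.3]{Ka90}, $J$ is of finite type. The second assertion holds because a vertex of $\Pi$ that is not optimal for $w$ is not optimal for nearby $w'$.

(2) Some vertex of $\Pi$ is supported in $\cD$. Hence, for $K$ large, $W_\cD$ contains the convex set defined by $w_D>Kw_E$ for all $D\notin\cD$ and $E\in\cD$. Every point of $W_\cD$ can be moved into this set by increasing its coordinates outside $\cD$, and in doing so it stays in $W_\cD$.

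(3) Admissibility follows from (1) and (2), and independence from Carath\'eodory's theorem.
\end{proof}

In particular our notion of finite type agrees with \cite[Definition~17.4]{Pe17}. That definition clearly implies ours. Conversely, an admissible set $\cD$ provides the sets required there, namely $A_1=\cD\cap\A$ and $S_2=I(\cD)\smallsetminus(S^p\cup\Sigma)$.

\begin{definition}
Let $\cD$ be admissible. A \emph{marked space of type} $\cD$ is a homogeneous space $\kmP_{I(\cD)}/\kmH=P/H$ as in Section~\ref{s:notation}, with an identification of its datum with $\sS$ under which $\cD(P/H)^B=\cD$. The set of isomorphism classes of marked spaces is denoted $\cM(\cD)$.
\end{definition}

If $\cD'\subseteq\cD$ are admissible, enlarging the parabolic subgroup gives a map $\cM(\cD')\to\cM(\cD)$, by \cite[Theorem~13.1]{Pe17} and Lemma~\ref{lemma:complement}. We call it \emph{induction}. It is transitive for chains of admissible sets.

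\begin{proposition}\label{prop:marked}
All sets $\cM(\cD)$ are identified with one set $\cM$, compatibly with induction. The conjugacy classes of spherical subgroups of finite type with datum $\sS$ correspond bijectively to $\cM/\Aut(\sS)$.
\end{proposition}
\begin{proof}
We first show that induction is bijective. Let $P/H$ be marked of type $\cD$. By Lemma~\ref{lemma:complement} applied to $\cD'$, the elements of $\cD\smallsetminus\cD'$ are moved by the roots in $I(\cD)\smallsetminus I(\cD')$, so they are not $L$-stable. Since $\cD'$ is parabolic, $\rho(\cD')$ and $V(P/H)$ generate $\Hom(\Xi,\QQ)$ as a cone. This space and the $L$-colors in $\cD'$ therefore form a $P$-equivariant colored subspace. By \cite[Theorem~7.6]{Pe17} there is a unique $P$-equivariant map from $P/H$ to a flag variety such that the inverse images of the Schubert divisors are the elements of $\cD\smallsetminus\cD'$. The flag variety is $\kmP_{I(\cD)}/\kmP_{I(\cD')}$, and taking the fiber over its base point inverts induction.

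By Lemma~\ref{lemma:LP}(1) the sets $\cM(\cD(w))$ now form a locally constant sheaf on the convex set $\RR_{>0}^\Delta$. It is constant, and we let $\cM$ be its set of sections. On $W_\cD$ induction identifies it with the constant sheaf $\cM(\cD)$. Together with Lemma~\ref{lemma:LP}(2) this proves the first assertion.

The group $\Aut(\sS)$ acts on $\cM$ by changing markings. A standard subgroup $\kmH\subseteq\kmP_I$ with datum $\sS$ gives an element of $\cM/\Aut(\sS)$. This element does not depend on $I$, as one sees by intersecting two parabolic subgroups, and it does not change under conjugation in $\kmP_I$. The proof of \cite[Theorem~18.2]{Pe17} shows that two standard subgroups conjugate in $\kmG$ are joined by a chain in which consecutive subgroups lie in a common $\kmP_I$ of finite type and are conjugate there. So the element depends only on the conjugacy class. It also determines this class, because induction does not change the subgroup, and every element occurs.
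\end{proof}

\section{Semiinvariant vector fields}\label{s:fields}

In this section $L$ is a connected reductive group with simple roots $I$, and $X$ is a spherical $L$-variety with invariants $\Xi$, $S^p$, $\Sigma_L$. We set $\cD=\cD(X)^B$ and $C=\QQ_{\geq0}\Sigma_L$, and we assume that \emph{the $\rho(D)$ with $D\in\cD$ are linearly independent}. We have
\[
R=\CC[X]=\bigoplus_{\lambda\in\Gamma}R(\lambda),\qquad\Gamma=\{\lambda\in\Xi\mid\pair D\lambda\geq0\text{ for all }D\in\cD\},
\]
where $R(\lambda)$ is simple of highest weight $\lambda$. Replacing $X$ by $\Spec R$ changes neither the open $L$-orbit nor $\cD$, so we assume that $X$ is affine. Let $\cO$ be the coordinate ring of the open $B$-orbit, and let $t^\lambda\in\cO$ ($\lambda\in\Xi$) be $B$-eigenfunctions with $t^\lambda t^\mu=t^{\lambda+\mu}$.

For $\cE\subseteq\cD$ let $R_\cE\subseteq\cO$ be the ring of functions without poles along $\cE$. It equals $R[t^{-\lambda}]$, for any $\lambda\in\Gamma$ that vanishes on $\cE$ and is positive on $\cD\smallsetminus\cE$. Let $U_\cE L_\cE\supseteq B$ be the parabolic subgroup with simple roots $I(\cE)$. The local structure theorem \cite[Theorem~2.3]{Kn94} gives
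\[
\Spec R_\cE=U_\cE\times Z_\cE,
\]
where $Z_\cE$ is a spherical $L_\cE$-variety. Its spherical roots are $\Sigma_L\cap\QQ I(\cE)$, see \cite[Section~3.5]{Lo09}. Applying the theorem again to $Z_\cE$, we find $p\in Z_\cE$ such that the open $B$-orbit is $U\times Tp$, where $U=U_\varnothing$. We normalize $t^\lambda(p)=1$ and grade $\cO$ by $\cO_\lambda=\CC[U]t^\lambda$.

Let $v$ be an $L$-invariant valuation. The ring $\CC[U_\cE]$ above is generated by functions $(zt^\lambda)/t^\lambda$ with $z\in\fl$, so $v\geq0$ on it. Each subspace $\{v\geq r\}$ of $R_\cE$ is thus a $U_\cE$-stable $\CC[U_\cE]$-module, hence generated by its $U_\cE$-invariants. Repeating the argument on $Z_\cE$ gives
\begin{equation}\label{eq:monomial}
v\Big(\sum g_\lambda\Big)=\min\{\pair v\lambda\mid g_\lambda\neq0\}\qquad(g_\lambda\in\cO_\lambda).
\end{equation}
Therefore the filtration by the subspaces $\bigoplus_{\tau\in C}\cO_{\lambda-\tau}$ does not depend on $\cE$ or $p$. We identify its associated graded ring with $\cO$.

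An \emph{exponent} of a derivation $\theta$ of $\cO$ is an element $\nu\in\Xi$ such that the component $\theta_\nu$ of degree $-\nu$ is not zero. The assertion that all exponents lie in $\nu+C$, with given component $\theta_\nu$, involves only the filtration. Choose a linear form $h\colon\Xi\to\RR$ that is injective and positive on $\Sigma_L$, and order $\Xi$ by $h$. The \emph{leading} exponent of $\theta$ is its smallest one, and the \emph{top} component of a function is the one of largest degree.

By \eqref{eq:monomial} the elements of $\fl$ have exponents in $C$. Their components of degree zero define another action of $\fl$ on $\cO$, that of the horospherical contraction \cite{Po86}. We recall its description (see \cite[Section~28]{Ti11}). For $\cF\subseteq\cD$ consider the negative parabolic subgroup of $L$ with simple roots $I(\cF)$, and let $N_\cF$ be the common kernel of its characters in $\Xi\cap\rho(\cF)^\perp$. Write $N=N_\varnothing$. With the new action, $\cO$ is the coordinate ring of the open $B$-orbit of $L/N$, with base point $p$.

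Let $Y=L/TN$, a flag variety with Schubert divisors $Y_m$ ($m\in I\smallsetminus S^p$). Then $\cO_\lambda$ is the space of sections of a line bundle $\cL_\lambda$ on the open cell of $Y$. The top components of the elements of $R(\lambda)$ form $\bar R(\lambda)=H^0(Y,\cL_\lambda)$, and we set $\bar R=\bigoplus_{\lambda\in\Gamma}\bar R(\lambda)$. Localizing, we see that the top components of the elements of $R_\cE$ span
\begin{equation}\label{eq:local}
\bar R_\cE=\bigoplus_{\pair E\lambda\geq0\ \forall E\in\cE}H^0(Y_\cE,\cL_\lambda),\qquad Y_\cE=Y\smallsetminus\bigcup_{m\notin I(\cE)}Y_m.
\end{equation}
If a derivation preserves $R$, its leading component preserves $\bar R$. Finally, the subalgebra $\bar R^\cF=\bigoplus_{\lambda\in\Gamma\cap\rho(\cF)^\perp}\bar R(\lambda)$ is the coordinate ring of an affine embedding of $L/N_\cF$. The Lie algebra $\fn_\cF$ contains all negative root spaces. It contains $m^\vee$ if and only if $m\in I(\cF)$, and it contains $e_\gamma$ with $\gamma>0$ if and only if $\supp\gamma\subseteq I(\cF)$.

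Let $\Theta_\mu$ be the space of $B$-semiinvariant derivations of $\cO$ of weight $-\mu$. Such a derivation is determined by its value in the tangent space $\fl/\fn$ at $p$. If it is homogeneous of exponent $\nu$, this value has weight $\gamma=\nu-\mu$. So $\gamma$ is zero or a root of $U$, and in the second case the derivation is unique up to a scalar. For $D\in\cD$, let $\partial_D$ be the derivation that multiplies $\cO_\lambda$ by $\pair D\lambda$.

\begin{lemma}\label{lemma:regular}
Let $\zeta\in\Theta_\mu$ be homogeneous with value $z+\fn$ at $p$, and let $\cF\subseteq\cD$.
\begin{enumerate}
\item $\zeta$ kills $\bar R^\cF$ if and only if $z\in\fn_\cF$.
\item Let $m\in I\smallsetminus S^p$ with $k=-\pair{m^\vee}{\mu}\geq0$. All elements of $\zeta(\bar R^\cF)$ are regular along $Y_m$ if and only if $(\ad f_m)^{k+1}z\in\fn_\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ be the image of $\zeta$ in $L\times^N\fl/\fn_\cF$, the pull-back of the tangent bundle of $L/N_\cF$. The differentials of the elements of $\bar R^\cF$ generate the dual bundle. This gives (1), and shows that the first condition in (2) is the regularity of $s$ over the generic point of $Y_m$. If $s$ is regular there, it is a highest weight vector in a rational module of the minimal parabolic subgroup of $m$, so $f_m^{k+1}s=0$. If $s$ has a pole, each application of $f_m$ raises its order, because $f_m$ is generically transversal to $Y_m$. Finally $f_m^{k+1}s$ is $B$-semiinvariant, and since $f_m\in\fn$ its value at $p$ is $(\ad f_m)^{k+1}z+\fn_\cF$.
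\end{proof}

\begin{lemma}\label{lemma:leading}
Let $\zeta\in\Theta_\mu$ be non-zero and homogeneous of exponent $\nu$, and suppose that it preserves $\bar R$. Let $D\in\cD$ be positive on $\nu$. Then $\pair D\nu=1$, no other element of $\cD$ is positive on $\nu$, and one of the following holds.
\begin{enumerate}
\item $\nu=\mu$, and $\zeta$ is a multiple of $t^{-\nu}\partial_D$.
\item $D=D_x$ with $x$ projective of type $(b)$, $I(\{D\})=S^p\cup\{x\}$, and $\nu=\mu+\beta_x$. On the coroots of $J_x$ we have $-\mu=\omega_{x^*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For degree reasons $\zeta$ kills $\bar R(\lambda)$ whenever $\pair D\lambda<\pair D\nu$. In particular it is tangent to the fibers of $L/N\to L/N_{\{D\}}$. Set $J=I(\{D\})$.

If $J=S^p$, these fibers have dimension one and $\zeta$ is a multiple of $t^{-\nu}\partial_D$. Here $D$ is $L$-stable or moved by a root in $\Sigma_L$, so $\rho(D)$ is primitive. There is thus $\lambda\in\Gamma$ with $\pair D\lambda=1$. Since $\zeta(t^\lambda)\neq0$, we get $\pair D\nu=1$.

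Let $J\neq S^p$, and choose $\lambda_1\in\Gamma$ such that $\pair D{\lambda_1}$ generates $\pair D\Xi$. Let $F$ be the closure of the fiber $N_{\{D\}}p$ in $\Spec\bar R$. Its coordinate ring is graded by $\rho(D)$ and generated by the image of $\bar R(\lambda_1)$. So $F$ is the cone of highest weight vectors in the dual $M$ of the simple $L_{\{D\}}$-module with highest weight $\lambda_1$. The restriction of $\zeta$ to $F$ is non-zero of negative degree, so it is a constant vector field, and it does not vanish at the vertex. Since derivations preserve the singular locus \cite{Se67} and $F\smallsetminus\{0\}$ is smooth, $F$ is smooth, i.e.\ $F=M$.

Hence $L_{\{D\}}$ is transitive on $\PP(M)$, so its derived group acts on $M$ as $\mathrm{SL}(M)$ or $\mathrm{Sp}(M)$. As $\lambda_1$ is positive on all coroots of $J\smallsetminus S^p$, we get $J=S^p\cup\{x\}$ with $x$ projective and $\pair{x^\vee}{\lambda_1}=\pair{x^\vee}{\nu}=1$. By ($\Sigma$1), $x$ has type $(b)$. The constant field $\zeta|_F$ is a highest weight vector of $M$, so $-\mu=\omega_{x^*}$ on the coroots of $J$. The weight $\nu-\mu$ lies in $\ZZ J$ and equals $\omega_x+\omega_{x^*}$ on these coroots, so it is $\beta_x$.

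In both cases $\zeta$ determines $D$.
\end{proof}

\section{The spherical roots}\label{s:roots}

\begin{lemma}\label{lemma:cone}
Let $X=P/H$ be as in Section~\ref{s:notation}, and suppose that it satisfies the assumption of Section~\ref{s:fields}. For $\alpha\in S\smallsetminus I$ let $\xi_\alpha\in\Theta_\alpha$ be the action of $f_\alpha$. Then the cone $\QQ_{\geq0}\Sigma$ is generated by $\Sigma_L$ and the exponents of all $\xi_\alpha$.
\end{lemma}
\begin{proof}
Let $v$ be an $L$-invariant valuation. By \eqref{eq:monomial}, $v$ is non-positive on these exponents if and only if $v(zg)\geq v(g)$ for all $z\in\fp$ and $g\in\CC(X)$. This holds for the valuations of $P$-stable divisors, and hence on the cone $V(P/H)$ that they generate. Conversely, if it holds, then the ideal of the center of $v$ in a complete $P$-toroidal embedding is $\fp$-stable. So the center is the $P$-stable closure of an $L$-orbit whose cone contains $v$, and $v\in V(P/H)$.
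\end{proof}

\begin{theorem}\label{thm:roots}
A character $\sigma$ of $T$ is compatible with $S^p\subseteq S$ if and only if $S^p$ is of finite type and either $(\sigma,S^p)$ is classical or $\sigma$ is a translation root.
\end{theorem}
\begin{proof}
Let $\sigma$ be a spherical root of $P/H$. By Proposition~\ref{prop:marked} we may assume that $\cD=\cD(P/H)^B$ is a minimal parabolic set, so that Lemma~\ref{lemma:cone} applies. If $\sigma\in\Sigma_L$, the pair is classical. Otherwise the ray of $\sigma$ contains an exponent $\nu$ of some $\xi_\alpha$. It contains only one exponent of $\xi_\alpha$, since $\alpha$ has coefficient $1$ in all of them. Choose $h$ close to a linear form that vanishes on $\sigma$ and is positive on the other spherical roots. Then $\nu$ is the leading exponent of $\xi_\alpha$. Some element of $\cD$ is positive on $\nu$, so by Lemma~\ref{lemma:leading} $\nu$ is primitive and equal to $\alpha$ or to a translation root $\alpha+\beta_x$. This proves the ``only if'' part.

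A classical pair is realized by a space on which the unipotent radical of $\kmP$ acts trivially. For a translation root take $I=S^p\cup\{x\}$. Let $\kmP$ act on the simple $L$-module of highest weight $-\alpha$, with its unipotent radical acting by translations. The spherical root is the highest weight $\alpha+\beta_x$ of the dual module, by \cite[Example~9.2]{Pe17}.
\end{proof}

The spherical root found in \cite[Example~20.4]{Pe17} is a translation root with $\pair{\alpha^\vee}{x^*}=-3$.

\begin{lemma}\label{lemma:list}
Let $\sigma$ be a spherical root of a datum. Then $\supp\sigma\smallsetminus S^p$ has one or two elements, and the following hold.
\begin{enumerate}
\item If it has two elements $x,y$ and $\pair{x^\vee}{\sigma}>0$, then either $x,y$ are orthogonal and $\sigma$ is a multiple of $x+y$, or $\sigma$ is the translation root $y+\beta_x$.
\item If it consists of one projective root $x$, then $\sigma\in\{x,2x\}$.
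\item If $2x\in\Sigma\smallsetminus\{\sigma\}$ with $x\in S$, then $\pair{x^\vee}{\sigma}\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By orthogonality, a root of $S^p$ adjacent to $\supp\sigma$ belongs to $\supp\sigma$. With this remark everything but (3) is read off from Theorem~\ref{thm:roots} and the table. In (3) a positive value would be at least $2$ by ($\Sigma$1). Then $\sigma=x$, or $\sigma=x+y$ with $y$ orthogonal to $x$, or $x$ is adjacent to $S^p$. Since $2x\in\Sigma$, these cases contradict primitivity, ($\Sigma$2) and (S) respectively.
\end{proof}

From now on we fix a datum $\sS$ of finite type and a minimal parabolic set $\cD$. We set $I=I(\cD)$, $\kmP=\kmP_I$ and $\Sigma_L=\Sigma\cap\QQ I$. For $\alpha\in S\smallsetminus I$, let $\Sigma_\alpha$ be the set of spherical roots whose support contains $\alpha$.

\begin{lemma}\label{lemma:shape}
\begin{enumerate}
\item An element $\sigma\in\Sigma_\alpha$ is either $\alpha$ or a translation root $\alpha+\beta_x$, where $x\in I$ has type $(b)$ and is the only root moving $D_x$. The only element of $\cD$ positive on $\sigma$ is $D_\alpha^+$, respectively $D_x$.
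\item If $x\in I$ is projective of type $(b)$, every element of $\Sigma$ supported in $J_x\cup\{\alpha\}$ equals $\alpha$ or $\alpha+\beta_x$.
\item Up to isomorphism there is a unique affine spherical $L$-variety $X=\Spec R$ with invariants $\Xi$, $S^p$, $\Sigma_L$ and with $\cD(X)^B=\cD$.
\item Every element of $\Sigma$ spans an extremal ray of $\QQ_{\geq0}\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\sigma\neq\alpha$. By (A1) a color of $\cD$ positive on $\sigma$ has the form $D_x$, with $x\in I\cap\supp\sigma$. It is not moved by $\alpha\notin I$, so $\sigma=\alpha+\beta_x$ by Lemma~\ref{lemma:list}(1). The root $x$ has type $(b)$ by ($\Sigma$1), and no other coroot of $I$ is positive on $\sigma$. The assertions follow.

(2) This follows from (1) and Lemma~\ref{lemma:list}(2).

(3) Replacing $\Sigma$ by a subset, and $\A$ by the union of the corresponding $\A(\alpha)$, preserves the axioms. By Lemma~\ref{lemma:list}(3), any two elements of $\Sigma_L$ are thus the spherical roots of a spherical $L$-variety, so they form a non-acute angle \cite{Br90}. Since $\Sigma_L$ lies in an open half-space, it is linearly independent. So the datum obtained from $\Sigma_L$ belongs to a unique homogeneous space of $L$. Its colors are the elements of $\cD$ moved by roots in $I$. The other elements of $\cD$ lie in $\A$, and their functionals are primitive and non-positive on $\Sigma_L$. We add the corresponding $L$-stable divisors and take the spectrum of the ring of regular functions, using Lemma~\ref{lemma:LP}(3). The result is determined by its open orbit and by $\Gamma$.

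(4) For $\Sigma_L$ this follows from linear independence, and for the other roots from (2).
\end{proof}

\section{Lifting vector fields}\label{s:lifting}

We apply Section~\ref{s:fields} to the variety $X$ of Lemma~\ref{lemma:shape}. Fix $\alpha\in S\smallsetminus I$ and $\sigma\in\Sigma_\alpha$, and set $k_m=-\pair{m^\vee}{\alpha}\geq0$ for $m\in I$. We define a homogeneous element $\zeta_\sigma\in\Theta_\alpha$ of exponent $\sigma$. If $\sigma=\alpha$, it is $t^{-\alpha}\partial_{D_\alpha^+}$. If $\sigma=\alpha+\beta_x$, it is $t^{-\sigma}$ times the left invariant vector field on $U$ given by $e_{\beta_x}$. This is semiinvariant because $[e_y,e_{\beta_x}]=0$ for $y\in S^p$.

The derivation $\zeta_\sigma$ preserves $\bar R$. Indeed, it is regular on $L/N$. In the first case this holds because $-\alpha$ is dominant. In the second it follows from Lemma~\ref{lemma:regular}(2), because $\beta_x-(k_x+1)x$ is $-x$ or is supported in $S^p$. So $\zeta_\sigma$ maps $\bar R(\lambda)$ to $H^0(Y,\cL_{\lambda-\sigma})$. If $\lambda-\sigma\notin\Gamma$, then $\lambda$ vanishes on $D_\alpha^+$, respectively $D_x$, and the image is zero.

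Our goal is to lift $\zeta_\sigma$ to $R$. We first do so locally. A \emph{chart} is a subset of $\cD$ consisting either of one $L$-stable divisor, or of the colors moved by some $m\in I\smallsetminus S^p$. In the second case $I(\cE)\smallsetminus S^p$ consists of the roots that move exactly the same colors as $m$. We have $R=\bigcap R_\cE$ and $\bar R=\bigcap\bar R_\cE$, where $\cE$ runs through the charts.

\begin{lemma}\label{lemma:locallift}
Let $\cE$ be a chart, and let $\zeta\in\Theta_\alpha$ be homogeneous of exponent $\nu\in\sigma+C$, with $\zeta=\zeta_\sigma$ if $\nu=\sigma$. If $\zeta$ preserves $\bar R_\cE$, there is $\theta\in\Theta_\alpha$ preserving $R_\cE$, with exponents in $\nu+C$ and $\theta_\nu=\zeta$.
\end{lemma}
\begin{proof}
Set $Z=Z_\cE$, $J=I(\cE)$ and $\gamma=\nu-\alpha$, and choose the base point $p$ in $Z$. If $Z$ has no spherical roots, then the simple submodules of $\CC[Z]$ are homogeneous, so $R_\cE=\bar R_\cE$ and we take $\theta=\zeta$. By Lemma~\ref{lemma:shape}(2) this covers the case $J=S^p\cup\{x\}$ with $x$ projective of type $(b)$.

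So let $\tau$ be a spherical root of $Z$, and $m\in J\smallsetminus S^p$. All coroots of $J\smallsetminus S^p$ agree on $\Xi$. Hence $\Xi\cap\QQ J=\ZZ\tau$ and $\pair{m^\vee}{\tau}>0$.

\emph{Case 1: some element of $\cE$ is positive on $\nu$.} The product of $\zeta$ with a suitable $t^\lambda$, where $\lambda$ vanishes on $\cE$, preserves $\bar R$. So Lemma~\ref{lemma:leading} gives $\gamma=0$. Thus $\nu=\sigma=\alpha$, $\tau=m$, and $\cE=\{E_+,E_-\}$ with $E_+=D_\alpha^+$. The open $L_\cE$-orbit of $Z$ maps onto $\PP^1\times\PP^1$ minus the diagonal. Let $u_\pm$ be the affine coordinates of the two factors, where $u_\pm$ has its pole on $E_\pm$ and $u_+-u_-=t^{-m}$. The functions on the open Borel orbit of $Z$ that are regular along $E_\pm$ are spanned by the $u_\mp^jt^\lambda$ with $j\geq0$ and $\pair{E_\pm}{\lambda}\geq0$. Define
\[
\theta(\CC[U_\cE])=0,\qquad\theta(u_-)=0,\qquad\theta(t^\lambda)=\pair{E_+}{\lambda}t^{\lambda-\alpha}.
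\]
This field is regular along $E_+$. It is regular along $E_-$ because $\theta(u_+)=-t^{-\alpha-m}$ and $\pair{E_-}{\alpha}=-k_m-1$. The function $u_-$ differs from a coordinate of degree zero by a multiple of $t^{-m}$. So the exponents of $\theta$ are among $\alpha$ and $\alpha+m$, and $\theta_\alpha=\zeta$.

\emph{Case 2: no element of $\cE$ is positive on $\nu$.} Then $t^{-\nu}$ generates a simple $L_\cE$-module $M\subseteq\CC[Z]$. For $z\in\fl_\cE\oplus\fu_\cE$, let $\tilde z$ be the $U_\cE$-invariant vector field on $U_\cE\times Z$ that agrees with $z$ along $Z$. Its exponents are in $C$. Suppose that the value of $\zeta$ at $p$ has a representative $z$ of weight $\gamma$ such that
\begin{equation}\label{eq:PRV}
(\ad f_y)^{k_y+1}z=0\qquad\text{for all }y\in J.
\end{equation}
Equivalently, $(\ad e_y)^{1-\pair{y^\vee}{\nu}}z=0$ for all $y\in J$. By \cite[Theorem~2.1]{PRV67} there is then a highest weight vector $t^{-\nu}\otimes z+\sum g_i\otimes z_i$ in $M\otimes(\fl_\cE\oplus\fu_\cE)$, where the $g_i$ have weights lower than $-\nu$. The top components of the $g_i$ vanish at $p$, so $\theta=t^{-\nu}\tilde z+\sum g_i\tilde z_i$ is as required. It remains to examine \eqref{eq:PRV}.

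If $\gamma=0$, we need $z\in\mathfrak t$ that extends $\rho(D_\alpha^+)$ and vanishes on the roots of $J$ orthogonal to $\alpha$. It exists unless $\supp\tau$ is orthogonal to $\alpha$ and $\pair{D_\alpha^+}{\tau}\neq0$. But in that situation $\pair{D_\alpha^+}{\tau}\geq0$ by \eqref{eq:minus}, and $\pair{D_\alpha^+}{\tau}\leq0$ because $D_\alpha^+\notin\cE$.

If $\gamma\neq0$, we may take $z=e_\gamma$. For $y\in S^p$ semiinvariance gives $[e_y,z]=0$, and hence \eqref{eq:PRV}. For the other $y$, if $\gamma$ is a root of $U_\cE$, then \eqref{eq:PRV} follows from Lemma~\ref{lemma:regular}(2) because $\fu_\cE\cap\fn=0$.

Finally let $\gamma$ be a root of $L_\cE$. If $\sigma=\alpha+\beta_x$, then $x\in J$, a case treated at the beginning. So $\sigma=\alpha$ and $\gamma\in\ZZ\tau$. Hence $k_y\geq\pair{y^\vee}{\gamma}>0$ for $y\in J\smallsetminus S^p$. Then $\gamma+y$ is not a root and \eqref{eq:PRV} holds, with one exception: $\gamma=2\alpha_1+\alpha_2$ in type $\mathsf G_2$, with $m=\alpha_1$.

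In this case we take $\theta=\zeta$. Consider $(\ad f_m)^{k_m+1}\zeta$ for the original action of $f_m$. It is semiinvariant, and by Lemma~\ref{lemma:regular}(2) its exponents have the form $\alpha+r\gamma$ with $r>1$. For such an exponent $r\gamma-(k_m+1)\alpha_1$ must be a root, which is impossible for $k_m\geq1$. So this field is zero. As in the proof of Lemma~\ref{lemma:regular}, it follows that $\zeta$ has no pole along $D_m$.
\end{proof}

\begin{theorem}\label{thm:lift}
There is $\xi_\sigma\in\Theta_\alpha$ that preserves $R$, has exponents in $\sigma+C$, and has component $\zeta_\sigma$ of exponent $\sigma$.
\end{theorem}
\begin{proof}
Lemma~\ref{lemma:locallift} gives for each chart a field $\theta^\cE$ with these properties for $R_\cE$. We modify these fields until they all coincide, by induction over the finitely many possible exponents. Suppose that their components agree for all exponents smaller than $\nu=\alpha+\gamma\in\sigma+C$, where $\nu\neq\sigma$. The components of exponent $\nu$ are $c_\cE\zeta$, where $c_\cE\in\CC$ and $\zeta$ has value $e_\gamma$ at $p$. Call $\cE$ \emph{rigid} if $\zeta$ does not preserve $\bar R_\cE$. For the other charts Lemma~\ref{lemma:locallift} allows us to change $c_\cE$ at will, without affecting smaller exponents. So we must show that \emph{all rigid charts have the same $c_\cE$}. In this proof an element of $\cD$ is called positive if it is positive on $\nu$.

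\emph{Step 1. If $E\in\cE$ is positive and $c_{\cE'}\neq c_\cE$, then $\zeta(\bar R^{\{E\}})\subseteq\bar R_{\cE'}$.}

Let $g\in R(\lambda)$ with $\pair E\lambda=0$, and let $\bar g$ be its top component. The functions $\theta^\cF(g)\in R_\cF$, for all charts $\cF$, agree in the degrees larger than $\lambda-\nu$. If their top component has such a degree, it lies in $\bigcap\bar R_\cF=\bar R$, and we remove it by subtracting an element of $R$. All degrees stay in $\lambda-\sigma-C$, so this process ends. We obtain $g'\in R$ such that no $\theta^\cF(g)-g'$ has a component of degree larger than $\lambda-\nu$. The component of degree $\lambda-\nu$ then lies in $\bar R_\cF$. For $\cF=\cE$ it is zero by \eqref{eq:local}, so for $\cF=\cE'$ it is $(c_{\cE'}-c_\cE)\zeta(\bar g)$.

\emph{Step 2. All charts containing a positive element of $\A$ have the same $c_\cE$.}

Let $E\in\cE$ and $E'\in\cE'$ be positive elements of $\A$, and suppose $c_\cE\neq c_{\cE'}$. By Step~1 and \eqref{eq:local}, $\zeta$ kills $\bar R^{\{E,E'\}}$. By Lemma~\ref{lemma:regular}(1) we get $\supp\gamma\subseteq I(\{E,E'\})$, so this set is larger than $S^p$. Hence $E\neq E'$, and $\cF=\{E,E'\}$ is a chart. In particular two charts containing the same positive element of $\A$ have the same coefficient. So $c_\cE=c_\cF=c_{\cE'}$, a contradiction.

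\emph{Step 3. If a rigid chart $\cE'$ contains no positive element of $\A$, there is $m\in I(\cE')\smallsetminus S^p$ with $(\ad f_m)^{k_m+1}e_\gamma\notin\fn$.}

Otherwise, by Lemma~\ref{lemma:regular}(2), $\zeta$ maps the part of degree $\lambda$ of $\bar R_{\cE'}$ into $H^0(Y_{\cE'},\cL_{\lambda-\nu})$. This space lies in $\bar R_{\cE'}$ unless some element of $\cE'$ is negative on $\lambda-\nu$. Such an element is positive, so it is some $D_m\notin\A$. Then $\pair{m^\vee}{\lambda-\nu}<0$ and the space is zero. So $\cE'$ is not rigid.

\emph{Step 4. The case where no element of $\cD$ is positive.}

Here $\pair{m^\vee}{\gamma}\leq k_m$ for all $m$. So for $m$ as in Step~3 both $\gamma+m$ and $\gamma-m$ are roots. At most one simple root has this property. This is clear in type $\mathsf G_2$. In the other types $\gamma$ and $m$ must be short and orthogonal. If $m'$ were a second such root, the roots $\gamma+m$ and $\gamma+m'$ would form an acute angle, and $m-m'$ would be a root. Hence there is at most one rigid chart.

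\emph{Step 5. The case where some $E\in\cD$ is positive.}

Choose $E$ in $\A$ if possible, and let $\cE$ be a chart containing it. Suppose that $\cE'$ is rigid and $c_{\cE'}\neq c_\cE$. By Step~2 we can apply Step~3 to $\cE'$. With Step~1 and Lemma~\ref{lemma:regular}(2) we get
\[
(\ad f_m)^{k_m+1}e_\gamma\in\fn_{\{E\}}\smallsetminus\fn.
\]
Since $\cE'\neq\cE$, we have $m\notin I(\{E\})$, so this vector is not a multiple of $m^\vee$. Its weight $\gamma'=\gamma-(k_m+1)m$ is therefore a positive root supported in $I(\{E\})$ but not in $S^p$. It follows that $E\notin\A$ and $\pair{\gamma'^\vee}{\nu}\geq1$. The root $m$ is adjacent to $\supp\gamma'$ and not contained in it, so
\[
1-\pair{\gamma'^\vee}{\alpha}\leq\pair{\gamma'^\vee}{\gamma}=2+(k_m+1)\pair{\gamma'^\vee}{m}\leq1-k_m.
\]
Hence $k_m=\pair{\gamma'^\vee}{\alpha}=0$, i.e.\ $\alpha$ is orthogonal to $\supp\gamma$. If $\sigma=\alpha+\beta_x$, this contradicts $x^*\in\supp\gamma$. If $\sigma=\alpha$, then $\gamma\in C$, and \eqref{eq:minus} gives $\pair{D_\alpha^+}{\gamma}\geq0$. So $D_\alpha^+\in\A$ is positive, against the choice of $E$.
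\end{proof}

\section{The Serre relations}\label{s:serre}

Fix fields $\xi_\sigma$ as in Theorem~\ref{thm:lift}, and set $\TT=(\CC^*)^{\Sigma\smallsetminus\Sigma_L}$. For $c\in\TT$ define
\[
F_\alpha=\sum_{\sigma\in\Sigma_\alpha}c_\sigma\xi_\sigma\qquad(\alpha\in S\smallsetminus I).
\]
For $x\in I$ let $F_x$ be the action of $f_x$ on $R$.

\begin{proposition}\label{prop:serre}
Mapping $f_\alpha$ to $F_\alpha$ extends the action of $\fl$ on $R$ to an action of $\fp$ by derivations.
\end{proposition}
\begin{proof}
The derivations of $R$ form a rational $L$-module, so only \eqref{eq:serre} needs a proof. Set $n=1-\pair{\alpha^\vee}{\alpha'}$, $\mu=n\alpha+\alpha'$ and $\theta=(\ad F_\alpha)^nF_{\alpha'}$. If $\alpha'\in I$ and $n=1$, then $\theta=0$ because $F_\alpha$ is a highest weight vector. In the other cases $\theta\in\Theta_\mu$, since $[e_x,F_{\alpha'}]\in\mathfrak t$ for $x\in I$, and this bracket is zero if $\alpha'\notin I$. Suppose $\theta\neq0$. Its leading exponent has the form
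\[
\nu=\mu+\gamma=\sigma_1+\dots+\sigma_n+\tau,\qquad\sigma_i\in\Sigma_\alpha,\quad\tau\in\QQ_{\geq0}(\Sigma\smallsetminus\Sigma_\alpha).
\]
Some element of $\cD$ is positive on $\nu$, so Lemma~\ref{lemma:leading} applies and $\gamma$ is $0$ or some $\beta_x$.

Suppose first that $\pair{\alpha^\vee}{\gamma}=0$, so that $\pair{\alpha^\vee}{\nu}=n+1$. If $n=1$, no neighbor of $\alpha$ occurs in $\nu$. If $n\geq2$, only $\alpha'$ does, with coefficient $1$. Thus some $\sigma_i$ is not a translation root, and $\alpha\in\Sigma$. By \eqref{eq:minus} we have $\pair{D_\alpha^-}{\nu}\leq n$, so $\pair{D_\alpha^+}{\nu}\geq1$. Lemma~\ref{lemma:leading} forces equality and $\gamma=0$. So all $\sigma_i$ equal $\alpha$, we have $\alpha'=\tau\in\Sigma$, and $\pair{D_\alpha^+}{\alpha'}=1-n$.

Every $E\in\cD\cap\A(\alpha')$ is then different from $D_\alpha^+$, hence non-positive on $\nu$, hence negative on $\alpha$. If $n\geq2$, it follows that no element of $\cD$ is positive on $\alpha+\alpha'$, which is impossible. If $n=1$, then $\alpha'\notin I$, and \eqref{eq:minus} gives $\pair{D_{\alpha'}^+}{\alpha}\geq0$, again a contradiction.

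Suppose now that $\gamma=\beta_x$ and that $\alpha$ is adjacent to some $y\in J_x$. Recall that $-\mu=\omega_{x^*}$ on the coroots of $J_x$. If $n=1$, this shows that $\alpha'$ is orthogonal to $J_x$, and exchanging $\alpha$ and $\alpha'$ brings us back to the first case. If $n\geq2$, the inequality $\pair{y^\vee}{\mu}\geq-1$ forces $y=\alpha'$. By Lemma~\ref{lemma:shape}(2), $\alpha+\beta_x\in\Sigma$ and $\nu$ is a combination of $\alpha$ and $\alpha+\beta_x$. So $\alpha'=\beta_x=x$ and $\pair{x^\vee}{\alpha}=-1$, and $\pair{x^\vee}{\mu}=-1$ gives $n=3$. Hence $\nu=\alpha+2(\alpha+x)$, $\alpha\in\Sigma$ and $\pair{\alpha^\vee}{\nu}=2$. By \eqref{eq:minus} the color $D_\alpha^+$ is positive on $\nu$. So is $D_x$, contrary to Lemma~\ref{lemma:leading}.
\end{proof}

\begin{theorem}\label{thm:existence}
For each $c\in\TT$ the above action integrates to an action of a finite-dimensional quotient $P$ of $\kmP$ on $X$. Its open orbit $P/H_c$ is a marked space of type $\cD$.
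\end{theorem}
\begin{proof}
Let $\lambda\in\Gamma$. The set $\Gamma\cap(\lambda-\QQ_{\geq0}\Sigma)$ is finite, because some linear form is non-negative on $\Gamma$ and positive on $\Sigma$. The sum of the corresponding simple submodules of $R$ is $\fp$-stable. So $R$ is generated by a finite-dimensional subspace stable under $L$ and $\fp$. For weight reasons the nilradical of $\fp$ acts nilpotently on it, and all root spaces of sufficiently negative height act as zero. Hence the action integrates.

The colors of $X$ meet the open $P$-orbit. An $L$-stable element of $\cD$ is some $D_\alpha^+$ with $\alpha\notin I$. It is not $P$-stable, since $t^\alpha$ vanishes on it while $F_\alpha(t^\alpha)=c_\alpha$. So $\cD(P/H_c)^B=\cD$.

The lattice is $\Xi$, and the set of simple roots moving no color is $S^p$. By Lemma~\ref{lemma:shape}(4) each $\sigma\in\Sigma_\alpha$ is an exponent of $F_\alpha$. By the same lemma and Lemma~\ref{lemma:cone}, the set of spherical roots is $\Sigma$. For $\alpha\in\Sigma\cap I$ the colors moved by $\alpha$ are the right ones by construction. For $\alpha\in(\Sigma\cap S)\smallsetminus I$, the divisor moved by $\alpha$ has value $1$ on $\alpha$, so it is $D_\alpha^+$. By (A2) the formal color has functional $\rho(D_\alpha^-)$.
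\end{proof}

\section{The classification}\label{s:main}

An $L$-equivariant automorphism of $R$ multiplies each $R(\lambda)$ by a scalar $a(\lambda)$. In this way $\Aut^L(R)=\Hom(\Xi/\Lambda,\CC^*)$, where $\Lambda\subseteq\Xi$ is a lattice spanning $\QQ\Sigma_L$, see \cite{Kn96}. Let $\TT_0\subseteq\TT$ be the subgroup generated by
\begin{itemize}
\item the elements $(a(\sigma))_\sigma$ with $a\in\Aut^L(R)$, and
\item the sign changes of the coordinates $c_\alpha$, for those $\alpha\in\Sigma\cap S$ with $\rho(D_\alpha^+)=\rho(D_\alpha^-)$.
\end{itemize}
Such an $\alpha$ is not in $I$, by Lemma~\ref{lemma:LP}(3). Let $\kmH_c\subseteq\kmP$ be the inverse image of $H_c$.

\begin{theorem}\label{thm:main}
Let $\sS$ be a homogeneous spherical datum of finite type for $\kmG$. The map $c\mapsto\kmH_c$ induces a bijection from $\TT/\TT_0$ onto the set of conjugacy classes of spherical subgroups of finite type of $\kmG$ with datum $\sS$. The quotient $\TT/\TT_0$ is a torus of dimension $|\Sigma|-\dim\QQ\Sigma$.

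In particular such a subgroup always exists. It is unique up to conjugation if $\Sigma$ is linearly independent, and otherwise there are uncountably many conjugacy classes.
\end{theorem}
\begin{proof}
Let $P/H$ be a marked space of type $\cD$. Its spherical roots as an $L$-variety are $\Sigma_L$ by \cite[Corollary~8.12]{Pe17}. By Lemma~\ref{lemma:shape}(3) we may identify $\CC[P/H]$ with $R$, and $P/H$ with the open $P$-orbit of $X$. The marking is determined by the space, since $\rho$ is injective on $\cD$. By Lemma~\ref{lemma:cone}, each $f_\alpha$ with $\alpha\notin I$ acts by an element of
\[
\Theta'_\alpha=\{\xi\in\Theta_\alpha\mid\xi(R)\subseteq R,\text{ and all exponents of $\xi$ lie in }\QQ_{\geq0}\Sigma\}.
\]

We claim that the $\xi_\sigma$ with $\sigma\in\Sigma_\alpha$ form a basis of $\Theta'_\alpha$. Let $\xi\in\Theta'_\alpha$ be non-zero with leading exponent $\nu$. By Lemma~\ref{lemma:leading}, $\nu$ is $\alpha$ or some $\alpha+\beta_x$. By Lemma~\ref{lemma:shape} we get $\nu\in\Sigma_\alpha$, and the leading component is a multiple of $\zeta_\nu$. Subtracting a multiple of the lift of $\zeta_\nu$ raises the leading exponent, and the claim follows. In particular each $\xi_\sigma$ is unique.

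So $f_\alpha$ acts as $\sum c_\sigma\xi_\sigma$. No $c_\sigma$ is zero, by Lemmas~\ref{lemma:cone} and~\ref{lemma:shape}(4). Hence $P/H\cong P/H_c$. An isomorphism $P/H_c\cong P/H_{c'}$ is an element $a\in\Aut^L(R)$ that intertwines the two actions. By uniqueness, conjugation by $a$ multiplies $\xi_\sigma$ by $a(\sigma)^{-1}$. Thus $\cM(\cD)$ is the quotient of $\TT$ by the image of $\Aut^L(R)$. This image has dimension $\dim\QQ\Sigma-|\Sigma_L|$, which gives the dimension of $\TT/\TT_0$.

By Proposition~\ref{prop:marked} it remains to show the following: if $\rho(D_\alpha^+)=\rho(D_\alpha^-)$, then the transposition of these colors acts by changing the sign of $c_\alpha$.

Some element of $\RR_{\geq0}\Sigma$ is positive on $\cD$, hence on $\cD_1=\cD\cup\{D_\alpha^-\}$. So $\cD_1$ is admissible, as in the proof of Lemma~\ref{lemma:LP}. We have $I(\cD_1)=I\cup\{\alpha\}$. The induced space $X_1$ of type $\cD_1$ has two maps to $\kmP_{I\cup\{\alpha\}}/\kmP$, for which the Schubert divisor pulls back to $D_\alpha^+$ and $D_\alpha^-$ respectively. We must compare their fibers $X^+$ and $X^-$ over the base point.

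Let $U_1$ be the unipotent group whose roots are the positive roots of $I\cup\{\alpha\}$ involving $\alpha$. Then $X_1\smallsetminus D_\alpha^\pm=U_1\times X^\pm$. The two rings $\CC[X^\pm]$ are the same subring $R$ of $\CC(X_1)^{U_1}$, because both have weight monoid $\Gamma$. For $\alpha'\notin I\cup\{\alpha\}$ the element $f_{\alpha'}$ commutes with $U_1$, so it acts on $R$ in the same way for both fibers.

Let $\xi^\pm$ be the two actions of $f_\alpha$ on $R$. Let $\mathfrak m\subseteq\fu_1$ be the simple $L$-module generated by $e_\alpha$, and let $u^\pm\colon U_1\times X^\pm\to U_1/(U_1,U_1)=\mathfrak m$ be the projections. Conjugating $f_\alpha$ by an element of $U_1$, and using that $\fu_1$ kills $R$, we find on $X_1$
\begin{equation}\label{eq:swap}
f_\alpha g=\xi^\pm g-[u^\pm,f_\alpha]\,g\qquad(g\in R),
\end{equation}
where $[u^\pm,f_\alpha]$ is a function with values in $\fl$. So $\xi^+-\xi^-=[u^+-u^-,f_\alpha]$. The map $u^+-u^-$ is $U_1$-invariant and $L$-equivariant, so its coordinates lie in the $\fl$-module generated by $t^{-\alpha}$. Hence $\xi^+-\xi^-$ has exponents in $\alpha+C$, and only the coordinate $c_\alpha$ can change.

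Let $u_\pm$ be the coefficient of $e_\alpha$ in $u^\pm$, and let $s_\pm$ be the canonical section of $D_\alpha^\pm$. The same computation on the flag variety gives $f_\alpha s_\pm=-u_\pm s_\pm$. For $\lambda\in\Gamma$ set $r=\frac12\pair{\alpha^\vee}{\lambda}$. No component of the divisor of $t^\lambda/(s_+s_-)^r$ is moved by $\alpha$, so $f_\alpha$ kills this section, and $f_\alpha t^\lambda=-r(u_++u_-)t^\lambda$. Now \eqref{eq:swap} gives $\xi^\pm t^\lambda=r(u_\pm-u_\mp)t^\lambda$. Since $F_\alpha t^\lambda=c_\alpha rt^{\lambda-\alpha}$, the sign of $c_\alpha$ changes.
\end{proof}

\section{Linear independence of the spherical roots}\label{s:indep}

By Theorem~\ref{thm:main}, Pezzini's conjecture holds for $\kmG$ if and only if $\Sigma$ is linearly independent in every datum of finite type. By Theorem~\ref{thm:roots} this is a combinatorial question. We answer it for two classes of groups.

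\begin{proposition}\label{prop:symmetric}
Each $\Sigma_\alpha$ contains at most one translation root. If the Cartan matrix is symmetric, then $\Sigma$ is linearly independent and the conjecture holds.
\end{proposition}
\begin{proof}
Suppose that $\sigma=\alpha+\beta_x$ and $\sigma'=\alpha+\beta_{x'}$ are in $\Sigma_\alpha$, with $x\neq x'$. The roots $\alpha$ and $x$ are joined by a path with interior in $S^p$. By orthogonality this interior lies in $\supp\sigma'$, so $\pair{x^\vee}{\sigma'}<0$. Likewise $\pair{x'^\vee}{\sigma}<0$. Then no element of $\cD$ is positive on $\sigma+\sigma'$, which is impossible.

If the matrix is symmetric, then $\pair{\alpha^\vee}{\alpha+\beta_x}=1$. By (A1) and (A2), $\Sigma$ cannot contain both $\alpha$ and $\alpha+\beta_x$. So $|\Sigma_\alpha|\leq1$ for all $\alpha$, and $\Sigma$ is linearly independent because $\Sigma_L$ is.
\end{proof}

\begin{theorem}\label{thm:affine}
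Let $\kmG$ be of indecomposable affine type. The conjecture fails for $\kmG$ if and only if its type, in the notation of \cite{Ka90}, is $\mathsf A^{(2)}_{2n-1}$ with $n\geq3$ or $\mathsf D^{(2)}_{2n+1}$ with $n\geq1$.
\end{theorem}
\begin{proof}
Data with dependent spherical roots for these types are given in Section~\ref{s:examples}. For the converse we use the invariant form on $\QQ S$, which is positive semidefinite with kernel $\QQ\delta$.

We claim that $(\sigma,\tau)\leq0$ for distinct $\sigma,\tau\in\Sigma$. We have seen this for $\Sigma_L$, and it follows from (A1) and (A2) if one of them is a simple root. Otherwise we may assume $\sigma=\alpha+\beta_x\in\Sigma_\alpha$, and $\alpha\notin\supp\tau$ by Proposition~\ref{prop:symmetric}. The claim is clear if $\pair{x^\vee}{\tau}\leq0$. If not, then $\tau=y+\beta_x$ by Lemmas~\ref{lemma:list} and~\ref{lemma:shape}(1). Since $(\alpha,\beta_x)=(y,\beta_x)=-\frac12(\beta_x,\beta_x)$, we get $(\sigma,\tau)=(\alpha,y)\leq0$.

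Take a minimal linear relation and write it as $\nu=\sum_{\sigma\in\Sigma^+}n_\sigma\sigma=\sum_{\sigma\in\Sigma^-}n_\sigma\sigma$, with $\Sigma^\pm$ disjoint and all $n_\sigma>0$. Then $(\nu,\nu)\leq0$, so $\nu$ is a positive multiple of $\delta$. Some color is positive on $\nu$, and it lies in $\A$ because all coroots vanish on $\delta$. So there are simple roots $\alpha\in\Sigma^+$ and $\alpha'\in\Sigma^-$.

Consider the graph with vertex set $S\smallsetminus S^p$, of size $q$, in which each $\sigma\in\Sigma^+\cup\Sigma^-$ is an edge or a half-edge with vertices $\supp\sigma\smallsetminus S^p$. The spherical roots lie in the subspace of $\QQ S$ orthogonal to $S^p$, which has the coefficients of the vertices as coordinates. By minimality the graph is connected and $|\Sigma^+\cup\Sigma^-|\leq q+1$. Every vertex meets both $\Sigma^+$ and $\Sigma^-$, and there are at least two half-edges. Counting incidences shows that $|\Sigma^+\cup\Sigma^-|=q+1$ and that the graph is a path from $\alpha$ to $\alpha'$. Its edges $\sigma_1,\dots,\sigma_{q-1}$ alternate between $\Sigma^-$ and $\Sigma^+$, so $q$ is odd. Moreover $\Sigma$ spans the above subspace.

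No edge is a multiple of a sum $x+y$ of orthogonal simple roots, since otherwise $x\in\QQ\Sigma$, against ($\Sigma$2). So all edges are translation roots, and they have connected supports. Hence $S\smallsetminus\{\alpha\}=\bigcup_{i\geq2}\supp\sigma_i$ is connected. From $\pair{\alpha^\vee}{\sigma_1}\leq0$ we get $\sigma_1=\alpha+\beta_x$ with $\alpha$ shorter than $\beta_x$. The same applies to $\alpha'$. So the Dynkin diagram has two ends that are not of maximal length, which leaves the types $\mathsf A^{(2)}_{2n-1}$ and $\mathsf D^{(2)}_{l}$.

In type $\mathsf D^{(2)}_l$ the diagram is a path with $l$ vertices, and its interior roots are long. Suppose $S^p\neq\varnothing$, and let $y$ be its element nearest to $\alpha$. It is not adjacent to $\alpha\in\Xi$. The two roots preceding $y$ are the vertices of an edge $\sigma_i$, whose support contains $y$. This requires $J_x$ to be of type $\mathsf C_k$ with $k\geq2$, where $x$ is the root preceding $y$. But $x$ is long. So $S^p=\varnothing$, and $l=q$ is odd.
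\end{proof}

The evidence mentioned in \cite[Section~19]{Pe17} concerns affine matrices of size $2$ and $3$. Among these, $\mathsf D^{(2)}_3$ is the only one for which the conjecture fails.

\section{Examples}\label{s:examples}

\begin{example}\label{ex:star}
Let $J$ be a diagram of type $\mathsf C_n$ with first root $x$, where $n\geq1$ and $\mathsf C_1=\mathsf A_1$. Add pairwise orthogonal roots $\alpha_1,\dots,\alpha_r$, adjacent only to $x$, with $\pair{x^\vee}{\alpha_i}=-1$ and $\pair{\alpha_i^\vee}{\beta_x}=-2$. Set
\[
S^p=J\smallsetminus\{x\},\qquad\Sigma=\{\alpha_i,\ \alpha_i+\beta_x\mid1\leq i\leq r\},\qquad\Xi=\ZZ\Sigma,
\]
and $\A=\{E,D_1,\dots,D_r\}$, with the following values, where $j\neq i$.
\[
\begin{array}{l|cccc}
&\alpha_i&\alpha_j&\alpha_i+\beta_x&\alpha_j+\beta_x\\ \hline
E&1&1&0&0\\
D_i&1&-1&0&-2\\
D_x&-1&-1&1&1
\end{array}
\]
The axioms hold. The datum is of finite type, because $2\rho(E)+\rho(D_x)$ is $1$ on all of $\Sigma$. There are $2r$ spherical roots in rank $r+1$, so the conjugacy classes form a torus of dimension $r-1$. For $r=2$ the type of $\kmG$ is $\mathsf D^{(2)}_3$ if $n=1$, and $\mathsf A^{(2)}_{2n+1}$ if $n\geq2$.
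\end{example}

\begin{example}
We write down the family of Example~\ref{ex:star} for $\mathsf D^{(2)}_3$. Here $\cD=\{E,D_x\}$, $I=\{x\}$ and $R=\CC[s^{\pm1},u,v,w]$. The variables have weights $\alpha_1-\alpha_2$, $\alpha_1$, $\alpha_1+x$ and $2\alpha_1+x$. For $c\in\CC^*$ the generators act by
\[
e_x=v\partial_u,\qquad f_x=u\partial_v,\qquad f_{\alpha_1}=\partial_u+v\partial_w,\qquad f_{\alpha_2}=s(\partial_u+cv\partial_w).
\]
The relations \eqref{eq:serre} are easily checked by hand, and $\kmP$ is transitive on $\CC^*\times\CC^3$. The divisors are $E=\{w=0\}$ and $D_x=\{v=0\}$. An $L$-automorphism rescales $s$, the pair $(u,v)$, and $w$. If it carries one of these actions to another, it fixes $u,v,w$ because of $f_{\alpha_1}$, and then it fixes $s$ because of the first term of $f_{\alpha_2}$. No $\alpha_i$ moves two colors with the same functional. By Theorem~\ref{thm:main}, different values of $c$ give stabilizers that have the same datum and are not conjugate in $\kmG$.
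\end{example}

\begin{example}
Let $\kmG$ be of type $\mathsf D^{(2)}_{2n+1}$, with simple roots $\alpha_0,\dots,\alpha_{2n}$ in the order of the diagram. Set $S^p=\varnothing$, $\Xi=\ZZ S$ and
\[
\Sigma=\{\alpha_0,\alpha_{2n}\}\cup\{\alpha_{i-1}+\alpha_i\mid1\leq i\leq2n\}.
\]
Let $\A$ consist of a color $E$ with $\pair E{\alpha_i}=(-1)^i$, and of two colors with functionals $\alpha_0^\vee-\rho(E)$ and $\alpha_{2n}^\vee-\rho(E)$. The axioms hold. The functional $2\rho(E)+\alpha_1^\vee+\alpha_3^\vee+\dots+\alpha_{2n-1}^\vee$ is $1$ on the spherical roots involving $\alpha_0$ or $\alpha_{2n}$, and $0$ on the others. Adding a small multiple of the sum of the positive coroots of $\{\alpha_1,\dots,\alpha_{2n-1}\}$ shows that the datum is of finite type. It has $2n+2$ spherical roots in rank $2n+1$, so it belongs to a one-parameter family of conjugacy classes.
\end{example}

\end{document}
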